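\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{paralist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The McMullen--Walkup conjecture for triangulated spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial $d$-polytope with $g_k=0$ for some $k\le d/2$ has a $(k-1)$-stacked triangulation. We determine when a triangulated sphere with $g_k=0$ must bound a $(k-1)$-stacked ball. This holds for all PL spheres exactly when $k\le 3$, and for all triangulated spheres exactly when $k\le 2$. For every $k$, we show that such a sphere bounds a $(k-1)$-stacked integral homology ball.
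\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a triangulation of the $(d-1)$-dimensional sphere, and define its $h$-numbers and $g$-numbers by
\[
\sum_{i=0}^d h_i\,t^i=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{d-|\sigma|}, \qquad g_i=h_i-h_{i-1}.
\]
A triangulated $d$-ball is \emph{$r$-stacked} if all its faces of dimension less than $d-r$ lie in its boundary. For $1\le k\le \frac d2$, the generalized lower bound conjecture of McMullen and Walkup \cite{MW} consists of two assertions:
\begin{enumerate}[(1)]\itemsep 3pt
\item[(LB)] The number $g_k$ is nonnegative.
\item[(EQ)] The number $g_k$ is zero if and only if $\Delta$ is the boundary of a $(k-1)$-stacked triangulated $d$-ball.
\end{enumerate}
McMullen and Walkup stated the conjecture for boundaries of simplicial polytopes. In that case (LB) was proved by Stanley \cite{Stanley}, and (EQ) by Murai and Nevo \cite{MN}.

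The extension to spheres is discussed in \cite{BD,MN}. For $k\le 2$, both assertions hold by the lower bound theorem \cite{Barnette,Kalai}. For general $k$, (LB) follows from the hard Lefschetz theorem for face rings of spheres \cite{Adiprasito,PP,APP,KX}. Toward (EQ), Murai and Nevo used the Lefschetz property in characteristic zero to show that a sphere with $g_k=0$ bounds a $(k-1)$-stacked \emph{rational homology} ball. This complex is the only candidate for the ball in (EQ) \cite{McMullen,BD,MN}. It remains to decide whether it is a ball, or at least a homology ball over the integers. The Lefschetz argument does not answer even the second question, because the hard Lefschetz theorem for spheres is available only in characteristics $0$ and $2$.

We answer both questions. The positive results are in Section \ref{positive}, and the counterexamples are in Section \ref{negative}.

\begin{theorem}\label{main}
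Fix integers $k$ and $d$ with $1\le k\le \frac d2$.
\begin{enumerate}[(1)]\itemsep 3pt
\item (EQ) holds for all PL $(d-1)$-spheres if and only if $k\le 3$.
\item (EQ) holds for all triangulated $(d-1)$-spheres if and only if $k\le 2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{integral}
Let $\Delta$ be an integral homology $(d-1)$-sphere, and let $1\le k\le\frac d2$. Then $g_k=0$ if and only if $\Delta$ is the boundary of a $(k-1)$-stacked integral homology $d$-ball.
\end{theorem}

The first PL counterexample has dimension $7$, and is built from copies of Mazur's contractible $4$-manifold. The word ``ball'' in (EQ) is meant in the topological sense, so the counterexamples rule out PL balls as well. For $k=3$, we do not decide whether the ball bounded by a PL sphere is always PL.

\section{Spheres that bound stacked balls}\label{positive}

All simplicial complexes are finite, and the empty set counts as a face. Let $\Lambda$ be $\mathbb Z$ or a field. A pure $(d-1)$-dimensional complex $\Delta$ is a \emph{$\Lambda$-homology sphere} if the link of each face $\sigma$ has the $\Lambda$-homology of $S^{d-1-|\sigma|}$. A pure $d$-dimensional complex $B$ containing such a complex $\Delta$ is a \emph{$\Lambda$-homology ball with boundary $\Delta$} if $\lk_B\sigma$ is $\Lambda$-acyclic for $\sigma\in\Delta$, and has the $\Lambda$-homology of $S^{d-|\sigma|}$ for $\sigma\in B\setminus\Delta$. In this case, for $\sigma\in\Delta$, the link $\lk_B\sigma$ is a $\Lambda$-homology ball with boundary $\lk_\Delta\sigma$.

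A \emph{$d$-pseudomanifold} is a pure $d$-dimensional complex $B$ in which each ridge lies in at most two facets, and any two facets are joined by a chain of facets meeting along ridges. Its boundary $\partial B$ is generated by the ridges that lie in only one facet, and the faces outside $\partial B$ are \emph{interior}. We call $B$ \emph{orientable} if some signed sum of all its facets is a cycle relative to $\partial B$, and \emph{$r$-stacked} if all its interior faces have dimension at least $d-r$.

A rational homology ball $B$ with boundary $\Delta$ is an orientable pseudomanifold with $\partial B=\Delta$. Indeed, the links of ridges consist of one or two points, all links of positive dimension are connected, and $H_d(B,\Delta;\mathbb Q)\ne0$. The following converse lets us change the field of coefficients.

\begin{proposition}\label{rigidity}
Let $\mathbb K$ be a field, and let $B$ be an orientable $(k-1)$-stacked $d$-pseudomanifold with $d\ge 2k-1$. Suppose that $\Delta=\partial B$ is a $\mathbb K$-homology $(d-1)$-sphere.
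\begin{enumerate}[(1)]\itemsep 3pt
\item $B$ is a $\mathbb K$-homology ball with boundary $\Delta$.
\item A set is a face of $B$ if and only if all its subsets with at most $k$ elements are faces of $\Delta$. In particular, $B$ is determined by $\Delta$.
\end{enumerate}
\end{proposition}

For homology balls, (2) is the uniqueness statement of \cite{BD,MN}. The proof below uses Alexander dual ideals, in the manner of Eagon and Reiner \cite{ER} and Terai \cite{Terai}.

\begin{proof}
Order the vertex set $V$ of $B$, and give $R=\mathbb K[x_v : v\in V]$ its $\mathbb Z^V$-grading. For $\sigma\subseteq V$, set $m_\sigma=\prod_{v\notin\sigma}x_v$, and consider the ideals
\[
I=(m_\sigma : \sigma\in\Delta)\ \subseteq\ J=(m_\sigma : \sigma\in B).
\]
For $a\in\mathbb N^V$, write $\rho(a)=\{v : a_v=0\}$. The monomial $x^a$ lies in $I$ exactly when $\rho(a)\in\Delta$, and in $J$ exactly when $\rho(a)\in B$. An interior face has at least $d-k+2\ge k+1$ vertices, so each monomial in $J\setminus I$ omits at least $k+1$ variables. Thus the module $J/I$ has codimension at least $k+1$, and
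\begin{equation}\label{ext}
\Ext^i_R(J/I,R)=0 \ \ \text{for $i\le k$.}
\end{equation}

Let $\Gamma$ be one of $B$, $\Delta$, $B\setminus\Delta$. Let $C(\Gamma)$ be the free $R$-module with basis elements $e_\sigma$ of degree $\deg m_\sigma$ for $\sigma\in\Gamma$, equipped with the differential
\[
\delta e_\sigma=\sum_{v\notin\sigma,\ \sigma\cup v\in\Gamma}\sgn(v,\sigma)\,x_v\,e_{\sigma\cup v},
\]
where the signs are those of the simplicial coboundary. In degree $a$, this is the cochain complex on the faces of $\Gamma$ that contain $\rho(a)$. Write $P=C(\Delta)$, with $e_\sigma$ in homological degree $d-|\sigma|$, and $G=C(B\setminus\Delta)$, with $e_\sigma$ in homological degree $d+1-|\sigma|$. Since $B$ is $(k-1)$-stacked,
\[
G_j=0\ \ \text{unless}\ \ 0\le j\le k-1.
\]

The component of the differential of $C(B)$ from $P_j$ to $G_j$, multiplied by $(-1)^j$, defines a chain map $\varphi:P\to G$. If $\sum o(\sigma)\,\sigma$ is an orientation of $B$, the map
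\[
\varepsilon:G_0\longrightarrow J,\qquad e_\sigma\longmapsto o(\sigma)\,m_\sigma
\]
is surjective and vanishes on $\delta G_1$. Each facet $\tau$ of $\Delta$ lies in exactly one facet of $B$, so $\varepsilon\varphi(e_\tau)=\pm m_\tau$. Since $\Delta$ is a homology sphere, $P$ has homology only in homological degree $0$, and $H_0(P)$ has the same Hilbert function as $I$. Therefore $\varepsilon\varphi$ makes $P$ a free resolution of $I$.

We claim that $\varepsilon$ makes $G$ a free resolution of $J$. By the horseshoe lemma, there is a graded free resolution $Q$ of $J$ that contains $P$ and for which $Q/P$ is a free resolution of $J/I$. The complex $\Hom_R(Q/P,G)$ has a finite filtration whose quotients have first cohomology
\[
\Ext_R^{j+1}(J/I,G_j), \qquad 0\le j\le k-1.
\]
These groups vanish by \eqref{ext}. Hence $\varphi$ extends to a graded chain map $\psi:Q\to G$. Lift $\varepsilon$ to a graded chain map $\chi:G\to Q$. The map $\chi\varphi$ and the inclusion $P\subseteq Q$ both lift $I\subseteq J$, so they are homotopic. It follows that $\psi\chi\varphi$ is homotopic to $\varphi$.

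The basis elements of $G_j$ have distinct multidegrees and the same total degree. Thus $\psi\chi(e_\sigma)=c_\sigma e_\sigma$ for some scalars $c_\sigma$. Since $\psi\chi$ commutes with $\delta$, we have $c_\sigma=c_{\sigma\cup v}$ whenever $\sigma$ is interior and $\sigma\cup v\in B$. The facets of $B$ are connected through interior ridges, so all the $c_\sigma$ equal a single scalar $c$. The homotopy gives $c\,\varepsilon\varphi=\varepsilon\varphi$, and hence $c=1$. This shows that $G$ is a retract of $Q$. Therefore $H_j(G)=0$ for $j>0$, and the surjection $H_0(G)\to J$ is injective. The claim follows.

Let $\rho$ be a face of $B$, and choose $a$ with $\rho(a)=\rho$. If $\rho$ is interior, then $G_a$ is the augmented cochain complex of $\lk_B\rho$, and the claim shows that this link has the cohomology of $S^{d-|\rho|}$. If $\rho\in\Delta$, then $I_a=J_a$, so $\varphi_a$ is a quasi-isomorphism. Its mapping cone $C(B)_a$ is exact, which means that $\lk_B\rho$ is acyclic. This proves (1).

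The claim also shows that $R/J$ has projective dimension at most $k$, so the minimal primes of $J$ have height at most $k$. These primes are the ideals $(x_v : v\in\sigma)$, where $\sigma$ is a minimal nonface of $B$. Since $B$ and $\Delta$ have the same faces with at most $k$ vertices, we obtain (2).
\end{proof}

The next lemma is the familiar direction of (EQ); see \cite{MW,McMullen}.

\begin{lemma}\label{easy}
If $\Delta$ bounds a $(k-1)$-stacked integral homology $d$-ball $B$ and $k\le\frac d2$, then $g_k=0$.
\end{lemma}

\begin{proof}
For $\Gamma\subseteq B$, set $H_\Gamma(t)=\sum_{\sigma\in\Gamma}t^{|\sigma|}(1-t)^{d+1-|\sigma|}$. Then $g_k$ is the coefficient of $t^k$ in $H_B-H_{B\setminus\Delta}$. The polynomial $H_{B\setminus\Delta}$ is divisible by $t^{d-k+2}$. For each $\rho\in B$, the Euler characteristics of its links show that $\sum(-1)^{d+1-|\sigma|}=1$, where $\sigma$ runs over the interior faces containing $\rho$. Substituting this into $H_B$ gives
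\[
H_B(t)=\sum_{\sigma\in B\setminus\Delta}(t-1)^{d+1-|\sigma|},
\]
which has degree at most $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
By Lemma \ref{easy}, we may suppose that $g_k=0$. We use two known results.
\begin{enumerate}[(1)]\itemsep 3pt
\item Every $\mathbb F_2$-homology sphere has the weak Lefschetz property over a field of characteristic zero \cite{PP,APP,KX}.
\item A homology $(d-1)$-sphere with the weak Lefschetz property over a field of characteristic zero, and with $g_k=0$ for some $1\le k\le\frac d2$, bounds a $(k-1)$-stacked homology ball over that field \cite[Theorem 1.3]{MN}.
\end{enumerate}
They give a $(k-1)$-stacked rational homology ball $B$ with boundary $\Delta$. In particular, $B$ is an orientable pseudomanifold. Since $\Delta$ is a homology sphere over every field, Proposition \ref{rigidity} shows that $B$ is a homology ball over every field. By the universal coefficient theorem, $B$ is an integral homology ball.
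\end{proof}

We next determine when this homology ball is a ball. For a homology ball $L$, write $L^\circ=|L|\setminus|\partial L|$. We need three facts from geometric topology, each valid for $d\ge5$.
\begin{enumerate}[(a)]\itemsep 3pt
\item An integral homology $d$-sphere, in the sense above, whose vertex links are simply connected is a topological manifold. This is due to Edwards and Cannon \cite[Section 10.4]{Davis}.
\item A closed topological manifold homotopy equivalent to $S^d$ is homeomorphic to $S^d$ \cite{Newman}.
\item Let $\Sigma\subseteq S^d$ be homeomorphic to $S^{d-1}$. Suppose that each point of $\Sigma$ has arbitrarily small neighborhoods $U$ such that the components of $U\setminus\Sigma$ are simply connected. Then the closures of the two components of $S^d\setminus\Sigma$ are balls. This follows from the flattening theorem of \v Cernavski\u\i\ and Daverman and the generalized Schoenflies theorem \cite{Daverman,DV}.
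\end{enumerate}

\begin{proposition}\label{criterion}
Let $d\ge5$ and $k\le\frac d2$. Let $B$ be a $(k-1)$-stacked integral homology $d$-ball whose boundary $\Delta$ is homeomorphic to a sphere. The following statements are equivalent.
\begin{enumerate}[(1)]\itemsep 3pt
\item $|B|$ is homeomorphic to a ball.
\item $|B|$ is a topological manifold with boundary.
\item $(\lk_B\rho)^\circ$ is simply connected for every nonempty face $\rho$ of $\Delta$.
\end{enumerate}
They hold if $\lk_B\rho$ is simply connected for every nonempty face $\rho$ of $\Delta$.
\end{proposition}

\begin{proof}
Let $x$ be a point in the relative interior of a face $\rho\in\Delta$, and let $L=\lk_B\rho$. Let $U_1$ be the open star of $\rho$ in $B$, and let $U_t$ be its image under the homothety with center $x$ and ratio $0<t\le1$. The sets $U_t$ form a neighborhood basis at $x$. We have
\[
U_t\setminus|\Delta|\ \cong\ \mathbb R^{|\rho|}\times L^\circ,
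\]
and the inclusions $U_t\setminus|\Delta|\subseteq U_1\setminus|\Delta|$ are homotopy equivalences.

Statement (1) implies (2). Suppose (2). The boundary of the manifold $|B|$ is the set of points with trivial local homology, which is $|\Delta|$. Choose a neighborhood $U\subseteq U_1$ of $x$ homeomorphic to a half-space, and choose $t$ with $U_t\subseteq U$. The homotopy equivalence above factors through the contractible space $U\setminus|\Delta|$. This gives (3).

Suppose (3), and let $\widehat B$ be the union of $B$ and a cone over $\Delta$. By the Mayer--Vietoris sequence, $\widehat B$ is an integral homology sphere. The link of the apex is the simply connected complex $\Delta$. All faces of $B$ with at most three vertices lie in $\Delta$. Hence the $1$-skeleton of $\widehat B$ is contained in a cone inside $\widehat B$, and the same is true of the link of each vertex other than the apex. These complexes are therefore simply connected, and $|\widehat B|\cong S^d$ by (a) and (b). The sphere $|\Delta|\subseteq|\widehat B|$ is collared on the side of the cone, and on the other side the sets $U_t\setminus|\Delta|$ are simply connected. Now (c) gives (1).

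For the last assertion, pass from $L^\circ$ to $|L|$ by adding the relative interiors of the nonempty faces $\tau$ of $\partial L$, one at a time, in order of decreasing dimension. The open star of $\tau$ is contractible. It meets the open set constructed so far in a set homotopy equivalent to $\lk_L\tau=\lk_B(\rho\cup\tau)$, which is simply connected. By van Kampen's theorem, $\pi_1(L^\circ)\cong\pi_1(L)=1$.
\end{proof}

When $k=3$ and $\Delta$ is PL, the only links that need an argument have dimension $3$. We treat them with the theorem of Gerstenhaber and Rothaus, which Gordon applied in a similar way to ribbon concordances \cite{Gordon}.

\begin{lemma}\label{GR}
Let $A\subseteq Y$ be finite acyclic CW complexes of dimension at most $2$. If $\pi_1(A)$ is residually finite, then $\pi_1(A)\to\pi_1(Y)$ is injective.
\end{lemma}

\begin{proof}
Since $H_*(Y,A;\mathbb Z)=0$, the group $\pi_1(Y)$ is obtained from $\pi_1(A)$ by adding $m$ generators and $m$ relations, with an invertible matrix of exponent sums. Every system of $m$ equations in $m$ unknowns over a unitary group with a nonsingular matrix of exponent sums has a solution in that group \cite{GR}. Thus every finite-dimensional unitary representation of $\pi_1(A)$ extends to $\pi_1(Y)$. These representations separate the elements of $\pi_1(A)$.
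\end{proof}

\begin{proposition}\label{three}
Let $\Delta$ be a PL $(d-1)$-sphere with $d\ge6$ and $g_3=0$. Then $\Delta$ is the boundary of a $2$-stacked triangulated ball.
\end{proposition}

\begin{proof}
Let $B$ be the $2$-stacked integral homology ball given by Theorem \ref{integral}. Let $\rho$ be a nonempty face of $\Delta$, and let $L=\lk_B\rho$ have dimension $n$. By Proposition \ref{criterion}, it is enough to show that $L$ is simply connected.

The boundary of $L$ is a PL sphere, and the interior faces of $L$ have dimension at least $n-2$. If $n\le2$, the homology ball $L$ is a point, an arc, or a disc. If $n\ge4$, the $1$-skeleton of $L$ lies in the simply connected complex $\partial L$. Suppose that $n=3$. Then $L$ is a compact $3$-manifold with all its vertices on the $2$-sphere $\partial L$. It suffices to show that each interior edge $ab$ of $L$, closed up by a path in $\partial L$, is null-homotopic in $L$.

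Choose a vertex $c\in\rho$, and let $X=\lk_B(\rho\setminus c)$. This is a homology $4$-ball with $\lk_Xc=L$. Its boundary is a $3$-sphere containing all its edges, and $abc$ is an interior triangle.

For a face $\sigma$ of $X$, let $Y_\sigma$ be the subcomplex of the barycentric subdivision of $X$ spanned by the barycenters of the interior faces containing $\sigma$. Write $Y=Y_\varnothing$. The dual cells of the interior faces make $Y$ a CW complex of dimension $2$, and each $Y_\sigma$ is a subcomplex. For $\sigma\in\partial X$, the cellular chain complex of $Y_\sigma$ is the cochain complex of $\lk_X\sigma$ relative to its boundary, so $Y_\sigma$ is acyclic. Moreover, $Y_\sigma$ is homotopy equivalent to $(\lk_X\sigma)^\circ$.

It follows that $Y_a\cup Y_b$ is acyclic, since $Y_a\cap Y_b=Y_{ab}$. The complex
\[
Y_c\cap(Y_a\cup Y_b)=Y_{ac}\cup Y_{bc}
\]
is contractible, since it is the union of two contractible complexes along the $2$-cell $Y_{abc}$. Thus $\overline Y=Y/(Y_a\cup Y_b)$ is an acyclic $2$-complex, and $Y_c$ maps by a homotopy equivalence onto a subcomplex of $\overline Y$. Fundamental groups of compact $3$-manifolds are residually finite, by Hempel's theorem and geometrization \cite{Hempel,AFW}. Lemma \ref{GR} shows that the map
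\begin{equation}\label{injective}
\pi_1(L)\cong\pi_1(Y_c)\longrightarrow\pi_1(\overline Y)\ \ \text{is injective.}
\end{equation}

Let $X^*$ be the complement of the vertices in $|X|$. It is a $4$-manifold with interior $X^\circ$, and its boundary $Z$ is a $3$-sphere with finitely many punctures. The standard deformation retraction $X^\circ\to Y$ identifies $\pi_1(X^*)$ with $\pi_1(Y)$. For a vertex $v$, let $\ell_v\subseteq X^*$ be the copy of $\lk_Xv$ on which the barycentric coordinate of $v$ equals $\frac23$. The retraction restricts to a homotopy equivalence from the interior of $\ell_v$ to $Y_v$.

The points of the triangle $abc$ with all coordinates at most $\frac23$ form a hexagon in $X^*$. Three of its sides lie in $Z$. The other three are the edges
\[
bc\subseteq\ell_a,\qquad ca\subseteq\ell_b,\qquad ab\subseteq\ell_c.
\]
Since $Z$ is simply connected, these three sides, oriented along the hexagon, define elements $\gamma_a,\gamma_b,\gamma_c\in\pi_1(X^*)$ with
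\[
\gamma_a\gamma_b\gamma_c=1.
\]
Up to conjugacy, $\gamma_v$ is represented by the side in $\ell_v$ closed up by a path in $\partial\ell_v$. Hence $\gamma_a$ and $\gamma_b$ become trivial in $\pi_1(\overline Y)$, and so does $\gamma_c$. By \eqref{injective}, the loop defined by $ab$ is null-homotopic in $L$.
\end{proof}

\section{Spheres that bound no stacked ball}\label{negative}

We construct two families of stacked homology balls that violate condition (3) of Proposition \ref{criterion}. We use the standard results of PL topology in \cite{RS}, and we identify a finite set with the simplex it spans. The following two rules hold for PL balls. They also hold for integral homology balls, by the Mayer--Vietoris sequence and Alexander duality.
\begin{enumerate}[(1)]\itemsep 3pt
\item The join of a ball and a simplex is a ball.
\item If two $n$-balls intersect in an $(n-1)$-ball contained in both boundaries, then their union is an $n$-ball.
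\end{enumerate}

Mazur constructed a compact contractible PL $4$-manifold whose boundary is not simply connected and whose product with $[0,1]$ is a PL $5$-ball \cite{Mazur}. We need a special triangulation of it.

\begin{lemma}\label{Mazur}
Mazur's manifold has a PL triangulation $W$ with subcomplexes $M$ and $D$ satisfying the following conditions.
\begin{enumerate}[(1)]\itemsep 3pt
\item $D$ is a $3$-ball in $\partial W$, and $M$ is the closure of its complement in $\partial W$.
\item Every vertex of $W$ lies in $D$.
\item $M$ is an induced subcomplex of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a PL triangulation of Mazur's manifold in which $\partial K$ is an induced subcomplex. Choose a spanning tree $T_0$ of the graph of $\partial K$, and extend it to a spanning tree $T$ of the graph of $K$. Then $T\cap\partial K=T_0$. In barycentric coordinates, the function
\[
f(x)=\min_{uv\in T}\,(1-x_u-x_v)
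\]
is nonnegative and piecewise linear, with zero set $|T|$.

For small $\epsilon>0$, the set $N=\{f\le\epsilon\}$ is a regular neighborhood of $T$, and it meets $\partial K$ in a regular neighborhood of $T_0$. Trees are collapsible, so $N$ is a $4$-ball meeting $\partial K$ in a $3$-ball. Consequently $D=\{f=\epsilon\}$ is a $3$-ball, and $W=\{f\ge\epsilon\}$ is PL homeomorphic to $|K|$ \cite[Chapter 3]{RS}. Set $M=W\cap|\partial K|$.

The convex polytopes $\sigma\cap W$ for $\sigma\in K$, together with their faces, form a polytopal complex in which $M$ and $D$ are subcomplexes. No vertex of $K$ lies in $W$, so all vertices of this complex lie in $D$. Triangulate it without adding vertices. If a simplex of this triangulation lies in $\sigma$ and has all its vertices in $M$, then it lies in the face $\sigma\cap|\partial K|$ of $\sigma$, and hence in $M$.
\end{proof}

Both $W$ and $M$ are integral homology balls. We have $M\cap D=\partial M$, so all vertices of $M$ lie in $\partial M$, and
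\[
\pi_1(M^\circ)\cong\pi_1(\partial W)\ne1.
\]

\subsection{A non-PL example}

The first family comes directly from the double suspension theorem. Stacked spheres of this form, built from the triangulated Poincar\'e sphere of Bj\"orner and Lutz \cite{BL}, appear in \cite{BD}.

\begin{proposition}\label{nonPL}
For $3\le k\le\frac d2$, there is a triangulated $(d-1)$-sphere with $g_k=0$ that bounds no $(k-1)$-stacked triangulated ball.
\end{proposition}

\begin{proof}
Let $S$ be a simplex with $d-3$ vertices. The join $B=S*M$ is an integral homology $d$-ball with boundary
\[
\Delta=(S*\partial M)\cup(\partial S*M).
\]
Subdividing $S$ at its barycenter shows that $|\Delta|$ is homeomorphic to $\partial S*\partial W$, the $(d-4)$-fold suspension of the homology $3$-sphere $\partial W$. Since $d\ge6$, this is a sphere by the double suspension theorem \cite{Cannon}.

The interior faces of $B$ are the sets $S\cup\tau$ with $\tau$ interior to $M$, and they have at least $d-1$ vertices. Thus $B$ is $2$-stacked, and $g_k=0$ by Lemma \ref{easy}. By Proposition \ref{rigidity}, any $(k-1)$-stacked ball with boundary $\Delta$ equals $B$. But $S\in\Delta$ and $\lk_BS=M$, so $B$ is not a ball by Proposition \ref{criterion}.
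\end{proof}

\subsection{A PL example}

The previous sphere fails to be PL because the links of the faces $S\setminus v$ are not simply connected. We repair each of them with a separate copy of $W$, without changing the link of $S$.

Let $S$ be a set of $s\ge1$ new vertices. For each $v\in S$, take a copy $(W_v,D_v)$ of $(W,D)$, and identify the copies along $M$. Since $M$ is an induced subcomplex, the result is a simplicial complex, and $W_v\cap W_w=M$ for $v\ne w$. Define
\[
B_S=(S*M)\ \cup\ \bigcup_{v\in S}\,(S\setminus v)*W_v, \qquad \Delta_S=\partial B_S.
\]

\begin{lemma}\label{ball}
$B_S$ is a $3$-stacked integral homology ball of dimension $s+3$. It is contractible when $s\ge2$. The simplex $S$ lies in $\Delta_S$, and its link in $B_S$ is $M$.
\end{lemma}

\begin{proof}
Start with the homology ball $S*M$, and attach the homology balls $(S\setminus v)*W_v$ one at a time. Each meets the previous union in the homology ball $(S\setminus v)*M$. Every facet of this intersection lies in exactly one facet of the new piece and in exactly one facet of the previous union, so the intersection lies in both boundaries. Hence $B_S$ is a homology ball. When $s\ge2$, all the pieces and all the intersections are cones, so $B_S$ is contractible.

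Listing the ridges that lie in only one facet, we find
\begin{equation}\label{boundary}
\Delta_S=(S*\partial M)\ \cup\ \bigcup_{v\in S}\Big((S\setminus v)*D_v\ \cup\ \partial(S\setminus v)*W_v\Big),
\end{equation}
where the last term is omitted when $s=1$.

Write a face of $B_S$ as $\alpha\cup\tau$, with $\alpha\subseteq S$ and $\tau$ disjoint from $S$. If $|\alpha|\le s-2$, the face lies in $\partial(S\setminus v)*W_v$ for some $v$. If $|\tau|\le1$, it lies in $S*\partial M$ or in some $(S\setminus v)*D_v$, by Lemma \ref{Mazur}. Thus every interior face has at least $s+1$ vertices, and $B_S$ is $3$-stacked. The last assertion follows from \eqref{boundary} and the definition of $B_S$.
\end{proof}

\begin{lemma}\label{sphere}
$\Delta_S$ is a PL sphere of dimension $s+2$.
\end{lemma}

\begin{proof}
We argue by induction on $s$. If $S=\{v\}$, then $\Delta_S$ is the union of the $3$-balls $v*\partial M$ and $D_v$ along their common boundary.

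If $S=\{v,w\}$, then \eqref{boundary} gives
\[
\Delta_S=(W_v\cup W_w)\cup E, \ \ \text{where}\ \ E=(S*\partial M)\cup(w*D_v)\cup(v*D_w).
\]
The complex $E$ is obtained from the $4$-ball $S*\partial M$ by attaching two $4$-balls along $3$-balls. It is therefore a PL $4$-ball, with boundary $D_v\cup D_w$. Inserting a collar of $M$ shows that $W_v\cup W_w$ is PL homeomorphic to
\[
(W\times 0)\cup(M\times[0,1])\cup(W\times 1).
\]
This is the closure of the complement of the $4$-ball $D\times[0,1]$ in $\partial(W\times[0,1])$. By Mazur's theorem, the latter is a PL $4$-sphere. Hence $W_v\cup W_w$ is also a PL $4$-ball, and $\Delta_S$ is the union of two PL balls along their common boundary.

Suppose that $s\ge3$. We check that all vertex links of $\Delta_S$ are PL spheres.
\begin{enumerate}[(1)]\itemsep 3pt
\item For $v\in S$, the link of $v$ in $B_S$ is $B_{S\setminus v}$. Its link in $\Delta_S$ is thus $\Delta_{S\setminus v}$, which is a PL sphere by induction.
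\item For a vertex $u$ of $W_v$ outside $M$, the link of $u$ in $B_S$ is the PL ball $(S\setminus v)*\lk_{W_v}u$.
\item For a vertex $u$ of $M$, the link of $u$ in $B_S$ is
\[
(S*\lk_Mu)\ \cup\ \bigcup_{v\in S}\,(S\setminus v)*\lk_{W_v}u.
\]
Here $\lk_Mu$ is a disc in the boundary of each $3$-ball $\lk_{W_v}u$. The gluing argument of Lemma \ref{ball}, applied to PL balls, shows that this link is a PL ball.
\end{enumerate}
In the last two cases, the link in $\Delta_S$ is the boundary of a PL ball. So $\Delta_S$ is a closed PL manifold.

By Lemma \ref{ball}, $\Delta_S$ is an integral homology sphere. The interior faces of $B_S$ have at least four vertices, so $\Delta_S$ has the same $2$-skeleton as the contractible complex $B_S$. Therefore $\Delta_S$ is a homotopy sphere of dimension $s+2\ge5$. The PL Poincar\'e theorem in dimensions at least five shows that it is a PL sphere; see \cite{Smale,RS}, and also \cite{KM} for dimension five.
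\end{proof}

\begin{proposition}\label{PL}
For $4\le k\le\frac d2$, there is a PL $(d-1)$-sphere with $g_k=0$ that bounds no $(k-1)$-stacked triangulated ball.
\end{proposition}

\begin{proof}
Take $s=d-3$. By Lemmas \ref{ball} and \ref{sphere}, the PL sphere $\Delta_S$ bounds the $3$-stacked homology $d$-ball $B_S$. Lemma \ref{easy} gives $g_k=0$. By Proposition \ref{rigidity}, any $(k-1)$-stacked ball with boundary $\Delta_S$ equals $B_S$. The boundary face $S$ has link $M$, and $M^\circ$ is not simply connected. By Proposition \ref{criterion}, $|B_S|$ is not a topological manifold with boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $k\le2$, (EQ) holds for all triangulated spheres by the lower bound theorem \cite{Kalai}. For $k=3$, it holds for PL spheres by Lemma \ref{easy} and Proposition \ref{three}. Propositions \ref{nonPL} and \ref{PL} give counterexamples in all the remaining cases.
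\end{proof}

\end{document}
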